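# Period Doubling and Periodic Windows in Maps with Power-Law Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The period-doubling route to chaos in fractional and fractional difference maps has been studied analytically for the first bifurcations and numerically beyond them. We treat Caputo maps of both types and of all orders $0<\alpha<2$, $\alpha\ne1$, and prove a nonlinear stability criterion for asymptotic cycles of any period. In the logistic families, the fixed point is connected by paths of cycles to cycles of every period $2^n$, and there are chaotic trajectories when the nonlinearity $K$ is large. Outside a countable set of orders, these families have infinitely many infinite period-doubling cascades. Periodic windows, in contrast, do not carry over from regular dynamics, because memory makes the stability region of every period bounded. As a result, the standard families have no sinks of a given odd period at large $K$, and for almost every $\alpha$ exactly two kinds of windows recur.

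## 1 Introduction

May's account of the logistic map [1] made two features of nonlinear maps widely known. Chaos is reached through a cascade of period doublings, and the chaotic range is interrupted by windows containing sinks of all periods (see also [2]). Many biological and social systems depend on their whole history, with weights that decay as a power law. It is natural to ask which of the two features survive such memory.

Edelman's review [3] addresses this question for the logistic and standard $\alpha$-families of maps. It derives the thresholds at which period-two sinks appear. Its evidence for higher periods, for the cascade and for chaos is numerical.

Equations for asymptotic cycles of any period were later derived in [4, 5]. Edelman, Helman and Smidtaite [6] derived equations for the doubling points and solved them numerically for up to twelve doublings. They conjectured that the scenario and the Feigenbaum constant are those of regular maps; [7] is a recent survey. Stability of fixed points is treated in [8, 9]. Bhalekar and Gade [10] found the stability region of the linear period-two fractional difference map with $0<\alpha<1$ and showed that it is bounded. They applied it to nonlinear cycles by a heuristic linearization, and they listed the presence of chaos as an open question.

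We obtain the following results for both types of maps and for $0<\alpha<2$, $\alpha\neq1$.

- One determinant decides the nonlinear stability of a cycle of any period, apart from marginal cases (Theorem 1).
- For every period, the stability region is bounded (Theorem 2).
- The logistic families have chaotic trajectories and bifurcations to all periods $2^n$. For all but countably many orders, these bifurcations form infinite cascades (Theorems 3 and 4).
- In the standard families, the windows of each odd period disappear at large $K$. For almost every order, we classify the windows that remain (Theorem 5).

The cascades of Theorem 4 are cascades of cycles. We do not prove that their branches are stable, and we do not settle the conjecture on the Feigenbaum constant.

Section 2 puts the maps into a common form. Section 3 treats stability, and Section 4 treats bifurcation diagrams. The conclusion lists what remains open.

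## 2 Fractional maps and their asymptotic cycles

### 2.1 Caputo $\alpha$-families of maps

Unless stated otherwise, $0<\alpha<2$ and $\alpha\ne1$. With unit time step, the Caputo maps of [3] are

$$x_n=x_0+bn-\sum_{k=0}^{n-1}u_{n-k}\,G(x_k),\qquad n\ge0. \tag{1}$$

Here $G\in C^2(\mathbb R)$, and $b$ is the initial momentum, with $b=0$ for $\alpha<1$. The kernels of the fractional and of the fractional difference map are, respectively,

$$u_n=\frac{n^{\alpha-1}}{\Gamma(\alpha)},\qquad u_n=\frac{\Gamma(n+\alpha-1)}{\Gamma(\alpha)\Gamma(n)}.$$

For $\alpha>1$, the difference map takes the form (1) after the time origin is moved by one step. The logistic families have $G(x)=x-Kx(1-x)$, and the standard families have $G(x)=K\sin x$.

The generating function $u(z)=\sum_{n\ge1}u_nz^n$ equals $\mathrm{Li}_{1-\alpha}(z)/\Gamma(\alpha)$ or $z(1-z)^{-\alpha}$. In both cases it is holomorphic in $\mathbb C\setminus[1,\infty)$, and in that domain

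$$u(z)\sim(1-z)^{-\alpha}\qquad (z\to1). \tag{2}$$

For the polylogarithm, see [11, Sec. VI.8].

We use the following *transfer theorem* [11, Theorems VI.3 and VI.5]. Let $f$ be holomorphic in a disc $|z|<1+\varepsilon$ cut along finitely many rays $\{t\zeta:t\ge1\}$ with $|\zeta|=1$. If $f=O(|z-\zeta|^\alpha)$ at each of these points $\zeta$, then the Taylor coefficients of $f$ are $O(n^{-1-\alpha})$.

**Lemma 1.** *The coefficients of $a(z)=z/u(z)=\sum_{j\ge0}a_jz^j$ are $O(j^{-1-\alpha})$. The only zero of $a$ in $|z|\le1$ is $z=1$. If $\alpha>1$, then also $\sum ja_j=0$.*

*Proof.* We first check that $u(z)/z\ne0$ for $|z|\le1$, $z\ne1$. This is clear for the difference kernel. For the power kernel, the coefficients $t_j$ of $(1-z)^{\lceil\alpha\rceil-1}u(z)/z$ decrease strictly to zero. Hence

$$\operatorname{Re}\frac{(1-z)^{\lceil\alpha\rceil}u(z)}{z}=\sum_{j\ge1}(t_{j-1}-t_j)(1-\operatorname{Re}z^j)>0.$$

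Together with (2), this shows that $a$ is holomorphic in a cut disc and that $a(z)\sim(1-z)^\alpha$. The transfer theorem gives the bound on $a_j$. For $\alpha>1$ we have $\sum ja_j=a'(1)=0$. ∎

### 2.2 Asymptotic cycles

For sequences on $\mathbb Z$, let $\|\cdot\|$ be the supremum norm, and put

$$(Ax)_n=\sum_{j\ge0}a_jx_{n+1-j},\qquad S=\sum_{j\ge0}|a_j|.$$

The operator $A$ multiplies the sequence $z^{-n}$, $0<|z|\le1$, by $a(z)/z=1/u(z)$. It annihilates constants and, for $\alpha>1$, linear sequences.

Extend a trajectory to $n<0$ by $x_n=x_0+bn$. Taking generating functions shows that (1) is equivalent to

$$(Ax)_n+G(x_n)=0,\qquad n\ge0. \tag{3}$$

We call any sequence satisfying (3) a *solution*. Since $a_0\ne0$, a solution is determined by its *history* $(x_n)_{n\le0}$.

Suppose that a trajectory satisfies $x_n-y_n\to0$, where $y$ has period $p$. Letting $n\to\infty$ in (3) gives

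$$Ay+G(y)=0. \tag{4}$$

This is the system of [4, 5] in operator form. We call its periodic solutions *cycles*. Summing (4) over a period gives

$$\sum_{n=0}^{p-1}G(y_n)=0. \tag{5}$$

## 3 Sinks of arbitrary period and their stability

### 3.1 The stability criterion

Let $y$ be a cycle of period $p$ with *slopes* $g_n=G'(y_n)$. Put $\omega=e^{2\pi i/p}$, and for $0\le k,l<p$ define

$$W_{kl}=\frac1p\sum_{n=0}^{p-1}g_n\omega^{(k-l)n},\qquad M(z)=\operatorname{diag}\big(a(\omega^kz)\big)+\operatorname{diag}(\omega^kz)\,W .$$

The matrix $W$ is $\operatorname{diag}(g_n)$ written in the Fourier basis. Let $\Delta(z)=\det M(z)$, so that $\Delta(0)=a_0^p\ne0$. This determinant extends the period-two characteristic equation of [10]. A related Hill-type method in continuous time appears in [12].

For $\xi_n=\sum_lv_l(\omega^lz)^{-n}$ with $0<|z|\le1$, direct substitution gives

$$(A\xi)_n+g_n\xi_n=\sum_k(\omega^kz)^{-n-1}\big(M(z)v\big)_k .$$

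Thus $\Delta(z)=0$ exactly when $A\xi+g\xi=0$ has a nonzero solution with $\xi_{n+p}=z^{-p}\xi_n$. We then call $z^{-p}$ a *multiplier*.

We call $y$ a *sink* if $\Delta$ has no zero in $|z|\le1$, and *unstable* if it has a zero in $|z|<1$. The following theorem justifies these names.

**Theorem 1.**

*(a) Let $y$ be a sink, and let $B,\delta>0$. There are $\varepsilon>0$ and $L$ with the following property. Let $0\le\beta\le B$, with $\beta=0$ if $\alpha<1$. Suppose that a solution $x$ satisfies, for some $N\ge0$,*

$$|x_n-y_n|\le\varepsilon\quad(N-L\le n\le N),\qquad |x_n-y_n|\le B+\beta\max(0,-n)\quad(n\le N).$$

*Then $|x_n-y_n|\le\delta$ for all $n>N$, and $x_n-y_n=O(n^{-\alpha}+\beta n^{1-\alpha})$.*

*(b) Let $y$ be unstable. There is $\varepsilon_0>0$ such that some solutions with arbitrarily small $\sup_{n\le0}|x_n-y_n|$ reach distance at least $\varepsilon_0$ from $y$.*

*Proof.* Suppose that $r_n=0$ for $n\le0$ and that $(Ar)_n+g_nr_n=e_n$ for $n\ge0$. The formal generating functions satisfy

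$$M(z)\big(\hat r(\omega^kz)\big)_k=\big(\omega^kz\,\hat e(\omega^kz)\big)_k .$$

Let $\rho_j$ be the maximum row-sum norm of the $j$th Taylor coefficient of $M^{-1}$. Then

$$|r_{n+1}|\le\sum_{k=0}^n\rho_{n-k}|e_k|. \tag{6}$$

Fix $c>0$ such that $|G(y_n+t)-G(y_n)-g_nt|\le ct^2$ for $|t|\le1$.

(a) For a sink, $M^{-1}$ is holomorphic in a disc of radius greater than one, cut at the $p$th roots of unity. Near each root $\zeta$, the matrix $M$ is an invertible holomorphic matrix plus $O(|z-\zeta|^\alpha)$. The same is therefore true of $M^{-1}$. Subtract a polynomial that matches the holomorphic parts to first order at all the roots. Since $\alpha<2$, the transfer theorem gives $\rho_j=O(j^{-1-\alpha})$.

Put $\varphi_n=(n+1)^{-\alpha}+\beta(n+1)^{1-\alpha}$. Splitting the convolution at $k=n/2$ gives a constant $R$, independent of $\beta$, with

$$\sum_j\rho_j\le R,\qquad \sum_{k=0}^n\rho_{n-k}\varphi_k\le R\varphi_{n+1}.$$

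We may assume that $\delta\le1$ and $cR\delta\le1/2$.

Let $d=x-y$. Put $r_n=d_n$ for $n>N$ and $r_n=0$ otherwise. Then $e_n=0$ for $n<N$, and

$$e_n=-\big(A(d-r)\big)_n-\big[G(x_n)-G(y_n)-g_nr_n\big],\qquad n\ge N .$$

The bracket is $O(\varepsilon)$ at $n=N$. As long as $|r_n|\le1$, we therefore have $|e_n|\le f_n+cr_n^2$, where

$$\sup_n f_n\le C\varepsilon+\sum_{j>L}|a_j|(B+\beta j),\qquad f_n\le D\varphi_n .$$

The constant $D$ may depend on $N$.

Choose $\varepsilon$ and $L$ so that $R\sup f_n\le\delta/2$. Induction in (6) gives $|r_n|\le\delta$. A second induction, using $cr_n^2\le|r_n|/(2R)$, gives $|r_n|\le2RD\varphi_n$.

(b) Let $z_0$ be a zero of $\Delta$ of least modulus, and put $\Lambda=1/|z_0|>1$. Scale the corresponding complex solution of $A\xi+g\xi=0$ so that one entry is positive, and take its real part. After rescaling, we obtain a real solution $\xi$ with $|\xi_n|\le\Lambda^n$ for all $n\in\mathbb Z$. For some $\kappa\in(0,1]$, it satisfies $|\xi_N|\ge\kappa\Lambda^N$ for infinitely many $N>0$.

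The sum $R'=\sum\rho_j\Lambda^{-2j}$ is finite because $\Lambda^{-2}<|z_0|$. Take one of these $N$, and put

$$\varepsilon_1=\min\Big(\frac12,\frac{\kappa}{8cR'}\Big),\qquad \eta=\varepsilon_1\Lambda^{-N}.$$

Let $x$ be the solution with history $y+\eta\xi$, and put $r=x-y-\eta\xi$. If $n<N$ and $|x_k-y_k|\le2\eta\Lambda^k$ for $k\le n$, then (6) gives

$$|r_{n+1}|\le4cR'\eta^2\Lambda^{2n}\le\tfrac12\kappa\eta\Lambda^{n+1}.$$

The induction therefore continues up to time $N$, where $|x_N-y_N|\ge\kappa\varepsilon_1/2$. Finally, $\eta\to0$ as $N\to\infty$. ∎

For trajectories of (1), we take $\beta=|b|$. Part (a) then shows that the initial conditions attracted to a sink form an open set. It also proves, as an upper bound and for all periods, the rate $n^{1-\alpha}$ reported in [3] for $1<\alpha<2$.

For $p=1$ we have $\Delta(z)=a(z)+gz$. The multiplier $-1$ occurs at $g=a(-1)$, which is the threshold $K_{s1}$ of [3].

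### 3.2 Cycles with small slopes

**Lemma 2.** *Fix $p$ and $c>0$. A cycle of period $p$ is a sink if $\|g\|>0$ is sufficiently small and the mean slope satisfies $\bar g\ge c\|g\|$.*

*Proof.* Suppose that $M(z)v=0$ with $v\ne0$ and $0<|z|\le1$. Multipliers depend only on $z^p$, so we may take $|\arg z|\le\pi/p$.

For $k\ne0$ the values $u(\omega^kz)$ are bounded, so $v_k=O(\|g\|\,\|v\|)$. We can therefore normalize $v_0=1$, and the row $k=0$ reads

$$a(z)/z=-\bar g+O(\|g\|^2).$$

As $\|g\|\to0$, this forces $z\to1$ with $z\ne1$. By (2), the left side then has argument at most $\alpha\pi/2+o(1)$ in absolute value. The right side has argument tending to $\pm\pi$, a contradiction. ∎

### 3.3 Cycles with large slopes

For $\alpha=1$, the stability condition is $\big|\prod(1-g_n)\big|<1$. One point of the cycle near a critical point of the map can compensate for arbitrarily large slopes at the other points. Periodic windows arise in this way. Power-law memory rules out such compensation.

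**Theorem 2.** *For each $p$ and each $\Lambda\ge1$ there is a constant $C$, independent of $G$, such that every cycle of period $p$ with $\|g\|>C$ has a multiplier of modulus greater than $\Lambda$. In particular, the stability region in the space of slopes $\mathbb R^p$ is bounded.*

*Proof.* For $J\subset\{0,\dots,p-1\}$, put $u_J(z)=\prod_{k\in J}u(\omega^kz)$. We claim that these $2^p$ functions are linearly independent in the unit disc.

If they are not, take a nontrivial relation that involves as few indices as possible. It involves some index $k$, so we can write it as

$$X(z)+u(\omega^kz)Y(z)=0,$$

where $X$ and $Y$ do not involve $k$. By minimality, $Y\not\equiv0$. Both $X$ and $Y$ are holomorphic at $z=\omega^{-k}$, because $1$ is the only singularity of $u$ on the unit circle. Hence $u(\omega^kz)=-X/Y$ has integer order at that point. This contradicts (2), since $\alpha$ is not an integer. The claim follows.

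In the open unit disc, $\Delta$ has the same zeros as

$$F(z)=\det\big(I+\operatorname{diag}(u(\omega^kz))\,W\big)=\sum_Jw_J\,u_J(z).$$

Here the $w_J$ are the principal minors of $W$, and $w_\emptyset=1$.

Consider any sequence of slope vectors with $\|g\|\to\infty$. The $g_n$ are the eigenvalues of $W$, and the coefficients of its characteristic polynomial are, up to sign, sums of the $w_J$. Therefore $m=\max_J|w_J|\to\infty$.

Along a subsequence, $w_J/m\to w_J^*$, where $\max|w_J^*|=1$ and $w^*_\emptyset=0$. Thus $F/m$ converges locally uniformly to $F^*=\sum w_J^*u_J$. Linear independence gives $F^*\not\equiv0$, and $u(0)=0$ gives $F^*(0)=0$.

By Hurwitz's theorem, the functions $F$ have zeros $z\to0$ along this subsequence. These zeros are nonzero because $F(0)=1$, and the corresponding multipliers $z^{-p}$ tend to infinity. So no sequence with $\|g\|\to\infty$ can have all its multipliers bounded by $\Lambda$. ∎

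## 4 Asymptotic bifurcation diagrams

### 4.1 Logistic families: chaotic trajectories

For the logistic nonlinearity with $K\ge1$, we use the variable $y=Kx-(K-1)/2$. Equations (3) and (4) become

$$Ay+y^2=\mu,\qquad \mu=(K-1)^2/4. \tag{7}$$

Put $K_h=1+8S$ and $\mu_h=16S^2$. For example, the difference maps with $\alpha<1$ have $S=2$ and $K_h=17$. The next proof adapts the anti-integrable method of [13, 14] to infinite memory.

**Theorem 3.** *Let $K\ge K_h$ and $b=0$.*

*(a) For each sign sequence $\sigma\in\{\pm1\}^{\mathbb N_0}$, exactly one $x_0$ has a bounded trajectory with $\operatorname{sign}y_n=\sigma_n$ for all $n\ge0$. These initial conditions form a Cantor set.*

*(b) For each $p$, Eq. (7) has exactly $2^p$ solutions of period $p$, and each is the limit of a trajectory.*

*(c) The map is Li–Yorke chaotic: there are uncountably many bounded trajectories, any two of which satisfy*

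$$\liminf|x_n-x_n'|=0<\limsup|x_n-x_n'|.$$

*Proof.* Put $v=y/\sqrt\mu$, and note that $\sqrt\mu\ge4S$. We consider (7) either on all of $\mathbb Z$, or for $n\ge0$ with the constant history $v_n=v_0$.

In both cases a bounded solution satisfies $\|v\|^2\le1+\|v\|/4$, so $\|v\|\le2$. It is therefore a fixed point of

$$v\mapsto\Big(\sigma_n\sqrt{1-(Av)_n/\sqrt\mu}\Big)_n ,$$

where $\sigma$ is its sign sequence. On the ball $\|v\|\le2$, the radicand lies in $[1/2,3/2]$. For every $\sigma$, this map preserves the ball and has Lipschitz constant less than $1/4$. Hence every $\sigma$ determines exactly one bounded solution, and that solution satisfies

$$|v_n|\ge1/\sqrt2. \tag{8}$$

The set of $x_0$ with $|v_n|\le2$ for all $n$ is compact. By (8), the sign sequence depends continuously on $x_0$ in this set. The correspondence is thus a homeomorphism, which proves (a). Uniqueness on $\mathbb Z$ gives the count in (b).

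Now suppose that two bounded solutions have the same signs on blocks $[n_i-i,n_i+i]$, where $n_i\to\infty$. Shift both by $n_i$ and pass to pointwise limits along a subsequence. Since $\sum|a_j|<\infty$, the limits solve (7) on $\mathbb Z$. They have the same signs, so they coincide. It follows that $v_{n_i}-v'_{n_i}\to0$.

Applied to a cycle and to the trajectory with the same signs, this completes (b). For (c), take an uncountable family of sign sequences, any two of which agree on arbitrarily long blocks and differ infinitely often. The preceding paragraph gives the lower limit, and (8) gives the upper limit. ∎

### 4.2 Logistic families: period-doubling cascades

Let $Z_P$ be the set of pairs $(\mu,y)$ such that $\mu\le\mu_h$ and $y$ is a real $P$-periodic solution of (7). Averaging (7) gives $\mu\ge0$, and we also have $\|y\|^2\le\mu_h+S\|y\|$. So $Z_P$ is a compact semialgebraic set. It describes the range $1\le K\le K_h$.

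A *branch of period $P$* is a connected component of the closure of the set of points of $Z_P$ that have least period $P$. Semialgebraic sets have finitely many components, each of them path connected [15]. There are thus finitely many branches of each period.

A *cascade* is an infinite sequence of distinct branches with the following properties:

- consecutive branches meet;
- the periods of consecutive branches differ by a factor of two;
- the periods tend to infinity.

As in the finite-dimensional theory [16–18], a cascade need not be monotone in the parameter or in the period. The use of an index count also comes from that theory.

**Theorem 4.** *Let $y^*$ be a cycle of least period $p$ at $K=K_h$.*

*(a) For every $\alpha$ and every $k\ge1$, a path in $Z_{2^kp}$ joins $y^*$ to a cycle whose least period is divisible by $2^k$. In particular, a path joins the fixed point $x=1-1/K$ to a cycle of least period $2^k$. On that path, cycles of least period $2^k$ bifurcate from a $2^{k-1}$-periodic cycle with multiplier $-1$.*

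*(b) For all $\alpha$ outside an at most countable set $E$, every such $y^*$ lies on the first branch of a cascade. The cascade that starts at the fixed point contains a doubling $2^{k-1}\to2^k$ for every $k$. There are infinitely many disjoint cascades.*

We first determine how the period can change along a family of cycles.

**Lemma 3.** *Let a $q$-periodic point $(\mu,y)$ be a limit of points of $Z_P$ with least period $P$, where $q$ divides $P$ and $q<P$. If $P=2q$, then $y$ has the multiplier $-1$. If $P>2q$, then $y$ has multipliers $\zeta$ and $\bar\zeta$, where $\zeta$ is a non-real root of unity.*

*Proof.* Let $T$ be the shift by $q$ on $P$-periodic sequences. Put $j=1$ in the first case and $j=2$ in the second.

For an approximating cycle $y'$, the vector $d=(T^j-I)y'$ is nonzero. It satisfies

$$Ad+(y'+T^jy')\,d=0 .$$

Normalize $d$ and pass to the limit. This gives a nonzero null vector of $A+2y$ in the range of $T^j-I$.

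The operator $T$ commutes with $A+2y$, and $T^{P/q}=I$. Hence there is a complex null vector $\xi$ with $T\xi=\zeta\xi$, where $\zeta^{P/q}=1$ and $\zeta^j\ne1$. Its complex conjugate is also a null vector. ∎

*Proof of Theorem 4.* (a) Let $P=2^kp$, and let $\mathcal C$ be the component of $Z_P$ that contains $(\mu_h,y^*)$. Choose a bounded, relatively open neighborhood of $\mathcal C$ in $[-1,\mu_h]\times\mathbb R^P$ whose closure meets $Z_P$ only in $\mathcal C$.

The Brouwer degree of $y\mapsto Ay+y^2-\mu$ on the slices of this neighborhood does not depend on $\mu$. It is zero, because there are no solutions at $\mu=-1$.

At $\mu=\mu_h$, inequality (8) gives $2|y_n|>S$. So $tA+2\operatorname{diag}(y_n)$ is invertible for $0\le t\le1$, and each solution has index

$$\prod_{n=0}^{P-1}\operatorname{sign}y_n .$$

The index of $y^*$ is $+1$, since $P/p$ is even. Hence $\mathcal C$ also contains a cycle of index $-1$. If its least period is $p'$, then $P/p'$ must be odd, so $2^k$ divides $p'$.

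For $p=1$ this gives $p'=2^k$. Apply Lemma 3 at the last point where the path meets the closed set $Z_{2^{k-1}}$. This proves (a).

(b) Fix $q$ and a non-real root of unity $\zeta$. We show that only a discrete set of orders admits a $q$-periodic cycle with both multipliers $\zeta$ and $\bar\zeta$.

Choose a multiple $P$ of $q$ with $\zeta^{P/q}=1$. On $P$-periodic sequences, $A$ is a circulant matrix. Its eigenvalues are $0$ and the numbers $1/u(z)$ with $z^P=1$, $z\ne1$. Each such $u(z)$ is an entire function of $\alpha$. It does not vanish on $(0,2)$, by Lemma 1 and because $u(z)=z/(1-z)$ at $\alpha=1$. So this matrix is holomorphic in $\alpha$ on a connected complex neighborhood $\Omega$ of $(0,2)$.

Let $\mathcal X\subset\Omega\times\mathbb C\times\mathbb C^q$ be the analytic set of triples $(\alpha,\mu,y)$ such that (7) holds and $A+2y$ is singular on both eigenspaces $T=\zeta$ and $T=\bar\zeta$.

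For $\alpha$ in a compact subset of $\Omega$, we have $\|A\|\le S'$ for some $S'$. Equation (7) then gives

$$\|y\|^2\le|\mu|+S'\|y\|,\qquad \min_n|y_n|^2\ge|\mu|-S'\|y\|.$$

For large $|\mu|$, these bounds make $A+2y$ invertible. Thus $\mu$ and $y$ are bounded on the corresponding part of $\mathcal X$, and the projection $\mathcal X\to\Omega$ is proper. By Remmert's proper mapping theorem, its image is an analytic subset of $\Omega$.

The image omits $\alpha=1$. There the linearized equation is $\xi_{n+1}=(1-2y_n)\xi_n$, which has only one multiplier. The image is therefore discrete. Let $E$ be the set of real orders that lie in one of these images, over all $q$ and $\zeta$. This set is at most countable.

Now let $\alpha\notin E$. By Lemma 3, every point on a branch of period $P$ has least period $P$ or $P/2$. Two distinct branches can therefore meet only if their periods differ by a factor of two.

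Form a graph whose vertices are the branches and whose edges join branches that meet. This graph is locally finite. Each set $\mathcal C$ from (a) is a connected finite union of branches, so these branches form a connected subgraph. Since $k$ is arbitrary, the branch of period $p$ through $y^*$ lies in an infinite component of the graph.

By König's lemma, an infinite simple path starts at this branch. Its periods tend to infinity, because each period has only finitely many branches. It is thus a cascade. If $p=1$, it contains every step $2^{k-1}\to2^k$.

The odd part of the least period is constant along a cascade. By Theorem 3, cycles of every odd least period exist at $K_h$, and different odd periods give disjoint cascades. ∎

### 4.3 Standard families: periodic windows

We first recall why the regular map $f(x)=x-K\sin x$ on the line has sinks of every period $p\ge3$ at arbitrarily large $K$. Let $R$ be large, and put

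$$c=\arccos(1/K),\qquad I=[-R/2,\,-R/2+2\pi].$$

As $K$ runs through $[R,R+7]$, the critical value $f(c)$ sweeps an interval of length greater than $2\pi$ near $-R$. So $f^2(c)$ sweeps $I$. On a parameter interval where one iterate sweeps $I$, the next iterate ranges from about $-3R/2$ to about $R/2$. Nested parameter intervals therefore give a $K$ with $f^2(c),\dots,f^{p-1}(c)\in I$ and $f^p(c)=c$. This is a superstable cycle of least period $p$.

For non-integer orders the picture is different.

**Theorem 5.** *Let $G(x)=K\sin x$.*

*(a) For every $\alpha$ and $p$, there are $K_p$ and $C$ with the following property. If $K\ge K_p$ and a cycle $y$ of period $p$ is not unstable, then there are signs $s_n=\pm1$ with*

$$\operatorname{dist}\big(y_n,\ \tfrac\pi2s_n+2\pi\mathbb Z\big)\le\frac CK,\qquad \sum_{n=0}^{p-1}s_n=0 .$$

*In particular, if $p$ is odd, all cycles of period $p$ are unstable for $K\ge K_p$.*

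*(b) For almost every $\alpha$ and every $p$, one can choose $K_p$ so that $s$ is, up to a shift, a repetition of $(+,-)$ or of $(+,+,-,-)$.*

*(c) Both patterns occur. For every $\alpha$, there are sinks of period two with pattern $(+,-)$ at arbitrarily large $K$. For almost every $\alpha$, there are sinks of period four with pattern $(+,+,-,-)$ at arbitrarily large $K$.*

We use two results from metric number theory.

**(D1)** [19] Let $\psi_1,\psi_2$ be real analytic on an interval, with $1,\psi_1,\psi_2$ linearly independent. For almost every $\alpha$ in the interval and every $\varepsilon>0$, the inequality

$$\max_{i=1,2}|q\psi_i(\alpha)-q_i|\le|q|^{-1/2-\varepsilon}$$

has only finitely many integer solutions with $q\ne0$.

**(D2)** [20, Theorem 2], [21, Theorem 1.2] For almost every real $\rho$, there are infinitely many integer pairs $q_0\equiv q_1\equiv1\pmod4$ with

$$|q_0\rho-q_1|\le\frac1{|q_0|\log|q_0|}.$$

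*Proof of Theorem 5.* (a) The slopes are $K\cos y_n$. Theorem 2 gives $\cos y_n=O(1/K)$, which is the distance estimate. It follows that $\sin y_n=s_n+O(K^{-2})$. By (5), the integer $\sum s_n$ is $O(K^{-2})$, so it vanishes for large $K$.

(b) By Lemma 1, $A$ is invertible on $p$-periodic sequences of mean zero. Put $\theta=-A^{-1}s$. Equation (4) gives

$$y_n=\text{const}+K\theta_n+O(1/K).$$

Together with (a), this yields

$$\operatorname{dist}\big(K(\theta_n-\theta_0),\ \pi\mathbb Z\big)=O(1/K). \tag{9}$$

Write $s_n=\sum_{\zeta\in\Sigma}\hat s(\zeta)\zeta^{-n}$, where $\Sigma$ is the set of $p$th roots of unity with $\hat s(\zeta)\ne0$. Then $1\notin\Sigma$, and

$$\theta_n=-\sum_{\zeta\in\Sigma}\hat s(\zeta)\,u(\zeta)\,\zeta^{-n}.$$

As functions of $\alpha$, the differences $\theta_n-\theta_0$ therefore span the same complex space as the $u(\zeta)$ with $\zeta\in\Sigma$.

The functions $u(\zeta)$ are linearly independent:

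- For the difference kernel, they are the exponentials $\zeta e^{-\alpha\log(1-\zeta)}$, which have distinct exponents.
- For the power kernel, a relation with coefficients $c_\zeta$ continues analytically to $\operatorname{Re}\alpha<0$. There it reads $\sum_{n\ge1}n^{\alpha-1}\sum_\zeta c_\zeta\zeta^n=0$. Uniqueness of Dirichlet series gives $\sum_\zeta c_\zeta\zeta^n=0$ for all $n\ge1$, so every $c_\zeta$ is zero.

Suppose that $|\Sigma|\ge3$. Choose three linearly independent differences $t_0,t_1,t_2$. On each interval of orders where $t_0\ne0$, put $\psi_i=t_i/t_0$. By (9), there are integers $q,q_1,q_2$ with $|q|$ comparable to $K$ and

$$|q\psi_i(\alpha)-q_i|=O(1/|q|),\qquad i=1,2 .$$

By (D1), for almost every $\alpha$ this is possible only for bounded $K$. Each period has finitely many patterns, so a single null set of orders covers all periods.

It remains to consider $|\Sigma|\le2$. The set $\Sigma$ is nonempty and closed under conjugation. If $\Sigma=\{-1\}$, then $s_{n+1}=-s_n$. Otherwise $\Sigma=\{\zeta,\bar\zeta\}$ with $\zeta$ non-real, and

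$$s_{n+1}+s_{n-1}=2(\operatorname{Re}\zeta)\,s_n .$$

The left side is $0$ or $\pm2$, which forces $\operatorname{Re}\zeta=0$. Hence $s_{n+2}=-s_n$. These are the two stated patterns.

(c) Let $\ell=1$ or $\ell=2$. Identify sequences satisfying $y_{n+\ell}=-y_n$ with vectors in $\mathbb R^\ell$. The operator $A$ is invertible on this space, and $\theta=-A^{-1}(1,\dots,1)$.

We need two facts. First, $\sum_{n<\ell}\theta_n\ne0$. Second, there are real numbers $K_0$ and integer vectors $\mathbf q$, with all entries congruent to $1$ modulo $4$, such that

$$|K_0|\to\infty,\qquad K_0\big(\tfrac\pi2\mathbf q-K_0\theta\big)\to0. \tag{10}$$

For $\ell=1$, we have $\theta_0\ne0$, and we take $K_0=\pi q_0/(2\theta_0)$.

For $\ell=2$, the proof of (b) shows that $\theta_0$ and $\theta_1$ are linearly independent analytic functions of $\alpha$. So $\theta_0$ and $\theta_0+\theta_1$ vanish only on a discrete set. The ratio $\rho=\theta_1/\theta_0$ is nonconstant and analytic, so preimages of null sets under $\rho$ are null. For almost every $\alpha$, statement (D2) then gives (10), again with $K_0=\pi q_0/(2\theta_0)$.

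Now substitute

$$K=K_0+\tau/K_0,\qquad y=\tfrac\pi2\mathbf q-\gamma/K_0$$

into $y=-KA^{-1}\sin y$, and multiply by $K_0$. By (10), the resulting equation for $\gamma$ converges in $C^1$ on bounded sets to

$$\gamma+\tfrac12A^{-1}(\gamma^2)+\tau\theta=0,$$

where the square is taken componentwise in $\mathbb R^\ell$.

For small $\tau$, this equation has a nondegenerate solution $\gamma=-\tau\theta+O(\tau^2)$. Fix a small $\tau$ with $\tau\sum_{n<\ell}\theta_n<0$. The solution persists for large $|K_0|$. The slopes of the resulting cycle are $\ell$-periodic, and for $0\le n<\ell$ they equal $K\sin(\gamma_n/K_0)=\gamma_n+o(1)$. By Lemma 2, the cycle is a sink.

If $K<0$, replace $(K,y)$ by $(-K,y+\pi)$. This preserves (4) and the slopes, and it only shifts the sign pattern. ∎

For $1<\alpha<2$, one can also consider rotating cycles, which satisfy $y_{n+p}=y_n+2\pi m$. Parts (a) and (b) hold for them as well. One subtracts the sequence $2\pi mn/p$, which $A$ annihilates, and replaces $\pi\mathbb Z$ in (9) by $(\pi/p)\mathbb Z$.

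## 5 Conclusion

The two classical features of bifurcation diagrams respond differently to power-law memory. In the logistic families, bifurcations to all periods $2^n$ are forced by an index count, and they occur for every order considered here. In the standard families, the windows at large $K$ require compensation between large and small slopes. The branch point of the kernel's generating function prevents this compensation, however close $\alpha$ is to one.

Several questions remain open.

- Are the branches of the main cascade stable for every order, and do its doubling points scale with the Feigenbaum constant, as conjectured in [6]?
- Is the exceptional set $E$ empty?
- How do the constants in Theorems 2 and 5 grow with the period? Our results hold for each fixed period and do not exclude sinks whose period grows with $K$.
- Stability in Theorem 1 refers to perturbations of the history, while (1) uses only constant or linear histories. Which sinks are reached from these histories, and can an unstable cycle attract an open set of them?
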